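# Marginal stability of bootstrap percolation on hyperbolic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bootstrap percolation (BP) on the regular tilings of the hyperbolic plane. Sausset, Toninelli, Biroli and Tarjus found a transition at a nontrivial density $\rho_c$ on many of these lattices, and asked whether it is critical when approached from high density. We prove that it is, for every tiling and every nontrivial blocking parameter outside two borderline families. The density of blocked sites jumps at $\rho_c$ and then rises at least as fast as $(\rho-\rho_c)^{1/2}$. The mean size of the avalanche caused by emptying one site is at least of order $(\rho-\rho_c)^{-1/2}$, and its mean radius diverges. The exponents in these bounds are those of the Bethe lattice. The proof uses no small parameter. It rests on a second result: a half-plane contains blocked clusters at every density at which the whole plane does.

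## 1 Introduction

Negatively curved lattices grow exponentially, like trees, but contain loops of unbounded length, like Euclidean lattices. They are therefore a natural place to test whether mean-field critical behavior survives the presence of loops. We consider this question for bootstrap percolation. Each site is occupied independently with probability $\rho$, and occupied sites with fewer than $m$ occupied neighbors are then removed repeatedly. The sites that are never removed are called *blocked*.

On the Bethe lattice of connectivity $q$, with $3\le m\le q-1$, the transition has a mixed character [2,3,4]. The density of blocked sites jumps at $\rho_c$ and has a square-root singularity above it, and the susceptibility diverges as $(\rho-\rho_c)^{-1/2}$.

Sausset, Toninelli, Biroli and Tarjus [1] compared hyperbolic lattices with embedded trees and obtained $0<\rho_c<1$ for a large set of parameters. They gave conjectural and numerical evidence for a jump. They left open whether the square-root singularity and a diverging length occur on the high-density side. Balogh, Peres and Pete [5] had given an isoperimetric condition for $\rho_c<1$. Later work includes the numerical study of Lopez and Schwarz [6], and De Gaspari's analysis [7] of the associated dynamics at small $\rho$. We know of no published proof of critical behavior at $\rho_c$ on a tiling with finite faces.

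We show that the jump is accompanied by a singularity at least as strong as on the Bethe lattice. In particular, the transition is not an ordinary first-order one. The result covers all the cases in which [1] establishes a transition, as well as triangulations, the lattices with $q=4$, and the largest nontrivial value of $m$.

The general scheme, a tree-graph bound followed by a differential inequality, is that of Aizenman and Newman [11] for ordinary percolation. Their correlation inequalities do not apply to avalanches, whose propagation is not a monotone event and depends on infinite blocked structures. We obtain independence instead from blocked walls, which cut the lattice into parts that communicate only through bounded regions. Separation by half-planes has been used for ordinary hyperbolic percolation by Lalley [12] and Hutchcroft [13]. The jump itself is a short consequence of an entropy inequality of Csóka, Harangi and Virág [8]. Closely related statements about sparse factors of i.i.d. appear in [9,10], and we claim no novelty for that step.

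Section 2 defines the observables and states the results. Section 3 collects the geometry that we need. Section 4 constructs blocked clusters in half-planes, and Section 5 proves the critical bounds. We close with what remains open. Two geometric lemmas are proved in the appendix.

## 2 Bootstrap percolation, kinetically constrained models and avalanches

### 2.1 Blocked sites and avalanches

Let $G$ be the tiling $\{p,q\}$ of the plane of curvature $-1$ by regular $p$-gons, with $q$ of them at each vertex and $(p-2)(q-2)>4$. Write $V$ for its set of sites, $o$ for a fixed site, and $d$ for the hyperbolic distance. A configuration is the set $\omega\subset V$ of occupied sites, with law $P_\rho$.

A set is *stable* if each of its sites has at least $m$ neighbors in it. Unions and decreasing intersections of stable sets are stable. The set $K=K(\omega)$ of blocked sites is the largest stable subset of $\omega$. Put
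$$\theta(\rho)=P_\rho(o\in K),\qquad \rho_c=\inf\{\rho:\theta(\rho)>0\}.$$
In the Fredrickson–Andersen model with facilitation parameter $f=q+1-m$, the set $K$ consists of the permanently frozen up spins, and $\rho_c$ is the ergodicity threshold [1].

The *avalanche* of a site $x$ is $A_x=K(\omega)\setminus K(\omega\setminus\{x\})$. The susceptibility and the correlation length are its mean size and mean radius:
$$\chi(\rho)=E_\rho|A_o|,\qquad \xi(\rho)=\frac1{\chi(\rho)}\,E_\rho\sum_{w\in A_o}d(o,w).$$
We set $\xi=\infty$ if $\chi=\infty$. By the mass-transport principle [14],
$$\chi(\rho)=\sum_{x\in V}P_\rho(w\in A_x)\quad\text{for every } w\in V. \tag{1}$$

### 2.2 Results

We assume throughout that
$$3\le m\le q-1\ \text{ if } p\ge4,\qquad 4\le m\le q-2\ \text{ if } p=3. \tag{2}$$
All other cases are trivial. If $m\le2$ or $p=m=3$, there are finite stable sets and $\rho_c=0$. If $m=q$, or if $p=3$ and $m=q-1$, two adjacent empty sites empty the lattice and $\rho_c=1$.

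**Theorem 1.** *Assume (2) and $(p,m)\notin\{(4,3),(3,4)\}$. Then $0<\rho_c<1$ and $\theta(\rho_c)>0$. There are $c,C>0$ such that, for $\rho_c<\rho\le\rho_1:=(1+\rho_c)/2$,*
$$\theta(\rho)-\theta(\rho_c)\ge c\,(\rho-\rho_c)^{1/2},\qquad \chi(\rho)\ge c\,(\rho-\rho_c)^{-1/2},\qquad \xi(\rho)\ge \tfrac12\log\frac1{\rho-\rho_c}-C.$$
*Moreover $\chi(\rho_c)=\infty$. In the two excluded families, the same conclusions hold provided that $\theta(\rho_c)>0$.*

**Theorem 2.** *Assume (2), $\rho<1$ and $\theta(\rho)>0$. There are $c,C>0$ such that, for every half-plane $H$ and every site $v\in H$,*
$$P_\rho\big(v\in K(\omega\cap H)\big)\ge\theta(\rho)-Ce^{-c\,d(v,\partial H)}.$$

Thus a half-plane with empty exterior has the same critical density as the whole lattice.

### 2.3 Boundary conditions

A *system* assigns to each site one of three states, ordered as empty $<$ occupied $<$ pinned. A set is *admissible* if it contains no empty site and each of its unpinned sites has at least $m$ neighbors in it. The *core* of the system is its largest admissible set. It increases with the system. To *clamp* a set $B$ to a subset $U$ is to pin $U$ and empty $B\setminus U$.

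**Lemma 3 (screening).**

*(a) Clamping $B$ to its intersection with the core does not change the core.*

*(b) If the cores of two systems agree on $T\subset V$, and the systems agree on a connected component $\mathcal C$ of $V\setminus T$, then the cores agree on $\mathcal C$.*

*Proof.* (a) The new core contains the old one and has the same intersection with $B$. It is therefore admissible for the old system.

(b) Call the cores $S$ and $S'$. All neighbors of $\mathcal C$ lie in $\mathcal C\cup T$, so $S'\cup(S\cap\mathcal C)$ is admissible for the second system. Hence $S\cap\mathcal C\subset S'$, and the reverse inclusion is symmetric. ∎

We use Harris' inequality freely. We also use *finite energy*: if all densities are bounded away from $1$, then emptying some sites of a fixed set of bounded size, by any rule, maps an event to one whose probability is smaller by at most a constant factor.

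## 3 Hyperbolic lattices

### 3.1 General description

Fix $\lambda\ge1$ larger than the diameter of a face. Let $B(x,t)$ be the set of sites within distance $t$ of the point $x$, so that $|B(x,t)|\le Ce^t$. For $B\subset V$, let $\partial B$ be the set of sites outside $B$ with a neighbor in $B$. The *arc* of a half-plane is its boundary at infinity.

The symmetry group $\Gamma$ of the tiling is discrete, cocompact and nonamenable. The pairs of endpoints of the axes of its translations are dense among all pairs of ideal points [17, §5.3].

The edge isoperimetric constant of $G$ is $q-\alpha$, where [15,16]
$$\alpha=q-(q-2)\sqrt{1-\frac{4}{(p-2)(q-2)}}.$$
Equivalently, $\alpha$ is the supremum of the average degrees of finite subgraphs. Squaring gives $\alpha<3$ for $p\ge5$ and $q\ge4$, $\alpha<4$ for $p=4$, and $\alpha<5$ for $p=3$. Hence (2) implies
$$\alpha<2f,\qquad\text{and}\qquad \alpha<m\ \text{ unless } (p,m)\in\{(4,3),(3,4)\}. \tag{3}$$

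Given a geodesic parametrized by arclength, the *coordinate* of a point is the parameter of its orthogonal projection. The coordinate is $1$-Lipschitz. Let $H(t)$ be the half-plane of points with coordinate at least $t$. From the origin $z$ of the geodesic, $H(1)$ is seen within an angle $\arcsin(1/\cosh1)<\pi/4$ of the positive direction. Therefore:

**(T)** Two directions at $z$ that make an angle of at least $\pi/2$ have disjoint half-planes $H(1)$.

### 3.2 Geometry of stable sets

**Lemma 4.** *Let $S$ be stable, let $v\in S$, and let $z\ne v$ be a point. Then $S$ contains an infinite simple path from $v$ that converges to an ideal point. Seen from $z$, this point is within an angle $Ce^{-d(z,v)}$ of $v$.*

**Lemma 5.** *Let $H$ be a half-plane bounded by the axis of a translation in $\Gamma$. There is a set $Z\supset V\cap H$ of sites, within bounded distance of $H$, such that $V\setminus Z$ is stable.*

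Both lemmas are proved in the appendix.

## 4 Existence of blocked clusters in a half-plane

### 4.1 The transition in the whole plane

**Proposition 6.** *Under (2), $0<\rho_c<1$. If $m>\alpha$, then $\theta(\rho_c)\ge e^{-2q/(m-\alpha)}$.*

*Proof.* Nonempty stable sets contain infinite paths by Lemma 4, so $\rho_c\ge1/(q-1)$. Theorem 1.4 of [5] gives $\rho_c<1$ whenever the isoperimetric constant plus $2f$ exceeds $q$, and this holds by (3).

Theorem 2 of [8] applies to any finite-valued factor of i.i.d. $(Y_v)$ on a unimodular transitive graph of degree $q$ and isoperimetric constant $q-\alpha$. It states that
$$\sum_{o'\sim o}\mathrm{Ent}(Y_o,Y_{o'})\ge(2q-\alpha)\,\mathrm{Ent}(Y_o),$$
where $\mathrm{Ent}$ is the Shannon entropy. Take $Y_v=\mathbf 1\{v\in K\}$ and suppose $0<\theta<1$. All neighbors $o'$ of $o$ are equivalent, so
$$\mathrm{Ent}(Y_{o'}\mid Y_o)\ge(1-\alpha/q)\,\theta\log(1/\theta).$$
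Stability gives $b:=P_\rho(o'\notin K\mid o\in K)\le1-m/q$, and by symmetry $P_\rho(o'\in K,\,o\notin K)=b\theta$. Consequently
$$\mathrm{Ent}(Y_{o'}\mid Y_o)\le\theta\log2+b\theta\log\frac e{b\theta}\le(1-m/q)\,\theta\log(1/\theta)+2\theta.$$
Thus $\log(1/\theta)\le2q/(m-\alpha)$ for every $\rho>\rho_c$. The function $\theta$ is nondecreasing and is a decreasing limit of polynomials. It is therefore right-continuous, and the bound holds at $\rho_c$. ∎

### 4.2 From the plane to a half-plane

For a half-plane $H$ and a point $z\in\partial H$, define the event
$$\mathcal W(H,z)=\{K(\omega\cap H)\cap B(z,D)\ne\emptyset\}.$$
A measure has *property $W(D,\delta)$* if all these events have probability at least $\delta$.

**Proposition 7.** *If $\rho<1$ and $\theta(\rho)>0$, then $P_\rho$ has property $W(D,\delta)$ for some $D,\delta>0$.*

*Proof.* A *hole* of a stable set $S$ is a connected component of $V\setminus S$.

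*Step 1. With positive probability, $\omega$ contains a nonempty stable set with an infinite hole.*

Suppose not. Call $v$ *$n$-good* if no stable $S\subset\omega$ both contains a neighbor of $v$ and has $v$ in a hole of at least $n$ sites. The stable subsets of $\omega$ form a compact family. So if $v$ is not $n$-good for any $n$, a limit of such sets is nonempty and has an infinite hole. Hence the probability of being $n$-good tends to $1$.

For a nonamenable transitive group, every invariant site percolation of density close enough to $1$ has an infinite cluster with positive probability [14]. Fix $n$ large enough for this to apply to the $n$-good sites. Goodness is a decreasing event. By Harris' inequality, with positive probability $o$ lies both in an infinite good cluster and in a connected set of $n$ empty sites.

On this event, the hole of $K$ at $o$ has at least $n$ sites. It therefore contains all neighbors of each of its good sites, and so it contains the infinite good cluster. Since $K\ne\emptyset$ almost surely by ergodicity, this is a contradiction.

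*Step 2. With positive probability, some nonempty stable subset of $\omega$ lies in a half-plane.*

Suppose not, and let $S\subset\omega$ be a nonempty stable set with an infinite hole $h$. We first show that $h$ has only one accumulation point at infinity. Otherwise, two such points divide the ideal circle into two open arcs. Each component of $S$ is stable, so by our assumption it accumulates in both arcs. By Lemma 4, it then contains a bi-infinite path with one end converging in each arc. This path separates the two accumulation points of $h$, which is impossible.

Call the unique accumulation point $\zeta$, and pick $u\in h$. There is a half-plane $H$, with a set $Z$ as in Lemma 5, such that
$$\zeta\text{ is interior to the arc of }H,\qquad d(u,H)>\lambda+\sup_{v\in Z}d(v,H). \tag{4}$$
To see this, let $z_k\to\zeta$ along the geodesic ray from $u$, and choose $\phi_k\in\Gamma$ with $\phi_kz_k$ bounded. Along a subsequence, $\phi_ku$ and $\phi_k\zeta$ converge to distinct ideal points. Take an axis separating these points, let $H_*$ be its side containing the second, and put $H=\phi_k^{-1}H_*$ for large $k$.

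The hole $h$ lies in a set $F=B(u,t)\cup H'$, where $t$ is an integer and $H'\subset H$ is a half-plane whose closed arc is interior to that of $H$. We may take $H'$ bounded by an axis, so there are only countably many choices of $u,H,Z,F$. For some deterministic choice, the following increasing event therefore has positive probability:
$$\mathcal E=\{\text{some stable }S\subset\omega\text{ has an infinite hole }h\text{ with }u\in h\subset F\}.$$

The coordinate along $\partial H$ is bounded on $F$. Hence there is a translation $g\in\Gamma$ along $\partial H$ with $d(F,gF)>2\lambda$. By (4), we can join $u$ to $gu$ by a path $\gamma_0$ that avoids $Z$, following the curve equidistant from $\partial H$. Let $Q$ be a disc centered on $\partial H$ that contains $\gamma_0$, $B(u,t)$ and $gB(u,t)$.

By Harris' inequality, with positive probability $\mathcal E$ and $g\mathcal E$ both occur and $K$ contains every site within distance $\lambda$ of $Q$. Call the two stable sets $S_1,S_2$ and their holes $h_1,h_2$. The set $K\setminus(h_1\cup h_2)$ is stable. Indeed, a site of this set that is adjacent to $h_i$ belongs to $S_i$ and is not adjacent to the other hole.

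Choose a simple bi-infinite path $\gamma\subset h_1\cup\gamma_0\cup h_2$ with one end in each hole. It divides the plane in two. Let $M$ be the open side facing the part of the arc of $H$ that lies between the arcs of $H'$ and $gH'$. Then $M\cap H$ contains a half-plane. The region outside $H\cup Q$ is connected and lies on the other side of $\gamma$, so $M\setminus H\subset Q$. Put
$$N=h_1\cup h_2\cup\gamma_0\cup(M\cap V),\qquad S^*=K\setminus(N\cap Z).$$
We check that each $v\in S^*$ has $m$ neighbors in $S^*$.

- If $v\in N$, then $v\notin Z$, and so $v\in Q$. It has at least $m$ neighbors outside $Z$, and they all lie in $K$.
- If $v\notin N$, it has at least $m$ neighbors in $K\setminus(h_1\cup h_2)$. None lies in $M$, because $v\notin M\cup\gamma$. Since $\gamma_0$ avoids $Z$, they all lie in $S^*$.

Thus $S^*$ is stable, contains $u$, and misses a half-plane. This contradicts our assumption.

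*Step 3. Uniformity.*

By Step 2 and countability, there are a half-plane $H_0$ and a site $u_0$ with $\delta:=P_\rho(u_0\in K(\omega\cap H_0))>0$. Given $(H,z)$, a high power $\phi$ of a suitable translation in $\Gamma$ maps the closed arc of $H_0$ into the interior of the arc of $H$. Then $\phi H_0\subset H$, and the same $\phi$ works for all nearby pairs. The pairs $(H,z)$ form a compact set modulo $\Gamma$. We can therefore always achieve $d(\phi u_0,z)\le D$ for a fixed $D$. ∎

### 4.3 Gates

A *slab* is a set $\Sigma=H(t)\setminus H(t+1)$. Its *sides* are the two components of its complement. Its *funnels* $F_1,F_2$ are its parts on either side of the defining geodesic, which we call its axis. Let $\sigma$ be a site nearest to the point of the axis with coordinate $t+\frac12$.

For a radius $r$ to be chosen, write $B_a=B(a,r)$, and put
$$W=K(\omega\cap F_1)\cup K(\omega\cap F_2),\qquad T=W\cup B_\sigma.$$
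The slab is a *gate* if every path in $G$ joining its two sides meets $T$. This is an increasing event determined by $\omega\cap\Sigma$. A gate is *sealed* if, in addition, $B_\sigma\setminus W$ is empty.

**Lemma 8.** *Given $D,\delta>0$, there is an $r$ such that, under any product measure with property $W(D,\delta)$, every slab fails to be a gate with probability at most $\eta:=e^{-3}$. If all densities are at most $\bar\rho<1$, every slab is sealed with probability at least $c(D,\delta,\bar\rho)>0$.*

*Proof.* Choose $k$ with $2(1-\delta)^k\le\eta$. The ideal boundary of a funnel is a nondegenerate arc. Each funnel therefore contains $k$ disjoint half-planes, whose boundaries pass within some distance $t_k$ of the center of the slab.

By independence, with probability at least $1-\eta$, both sets $K(\omega\cap F_i)$ contain a site within $t_k+D$ of the center. Each such site starts an infinite simple path in $K(\omega\cap F_i)$. Join these two paths to the center by geodesic segments. The resulting curve lies in $\Sigma$ and goes to infinity in both funnels, so it separates the two sides. A lattice path that crosses it meets $W$ or $B(\sigma,t_k+D+2\lambda)$. We may thus take $r=t_k+D+2\lambda$.

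Emptying $B_\sigma\setminus W$ does not change $W$, so the second claim follows by finite energy. ∎

If $\Sigma$ is sealed, the core on $T$ is unaffected by changes outside $\Sigma\cup B_\sigma$. By Lemma 3(b), such changes on one side do not affect the core on the other. This remains true if $\omega$ is replaced by $\omega\cap H$ for a half-plane $H$ bounded by the axis, since one funnel is then intact and the other is empty.

Slabs whose centers are far enough apart along a common axis are sealed independently. Hence:

**(S)** Along a segment of length $t$, and at least any prescribed constant distance from its ends, one can place slabs so that the probability that none is sealed is at most $Ce^{-ct}$.

*Proof of Theorem 2.* Proposition 7 allows us to apply (S) to the perpendicular from $v$ to $\partial H$. If one of the slabs is sealed, then $K(\omega)$ and $K(\omega\cap H)$ agree at $v$. ∎

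## 5 Order of the transition

From now on we assume $\theta(\rho_c)>0$. By Proposition 7 and monotonicity, we can fix $D$ and $\delta$ such that $W(D,2\delta)$ holds for all $\rho\ge\rho_c$. We take $r=r(D,\delta)$ from Lemma 8. All constants below depend only on $p,q,m$.

We first introduce a susceptibility $X$ that measures the response to boundary conditions on a ball. A differential inequality shows that blocked clusters survive a decrease of the density by $c/X^2$. We then prove that $X\le C\chi$.

### 5.1 Propagation of boundary conditions

For sites with $d(a,b)>2r+\lambda$, let $a\rightsquigarrow b$ be the following event. There are one clamp of $B_b$ and two clamps of $B_a$ for which the resulting cores differ on $\partial B_b$. The two clamps of $B_a$ can be taken nested, by comparing each with their intersection. For $d(a,b)\le2r+\lambda$, let $a\rightsquigarrow b$ be the sure event. Define
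$$\tau(a,b)=P(a\rightsquigarrow b),\qquad X=\sup_b\sum_a\tau(a,b)\ge1.$$

An event is *forced* by a region if it holds for every configuration that agrees with $\omega$ there. Being forced depends only on the configuration in that region, and it is no more likely than the event itself.

**Lemma 9.** *Let $\Sigma$ be a gate for $\omega$, with sides $\Sigma^-$ and $\Sigma^+$. Consider an upper and a lower system, both obtained by modifying $\omega$ outside $\Sigma\cup B_\sigma$, that differ from each other only in $\Sigma^-$. Suppose that their cores $S\supset S'$ differ somewhere in $\Sigma^+$. Put $U=S\cap B_\sigma$, and let $S''$ be the core of the lower system with $B_\sigma$ clamped to $U$.*

*(a) There is a site $w\in\partial B_\sigma\cap(S\setminus S'')$ whose component in $V\setminus T$ does not meet $\Sigma^+$.*

*(b) Suppose that all modifications in $\Sigma^-$ lie in a ball $B_a\subset\Sigma^-$ with $d(a,\sigma)>2r+\lambda$. Then $a\rightsquigarrow\sigma$ is forced by $\Sigma^-\cup\Sigma$.*

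*(c) Suppose that the only modification in $\Sigma^+$ is a clamp of $B_b$, where $B_b\cup\partial B_b\subset\Sigma^+$ and $d(b,\sigma)>2r+\lambda$, and that $S$ and $S'$ differ on $\partial B_b$. Then $\sigma\rightsquigarrow b$ is forced by $\Sigma\cup\Sigma^+$.*

*Proof.* Both cores contain $W$, and no component of $V\setminus T$ meets both sides. By Lemma 3(b), $U':=S'\cap B_\sigma$ is therefore a proper subset of $U$.

(a) By Lemma 3(a) and monotonicity, $S''\subset S$. Suppose that they agree on $\partial B_\sigma$. Then every site of $U$ has at least $m$ neighbors in $S''$, so $S''$ is admissible for the lower system. This gives $U\subset U'$, a contradiction. So they differ at some $w\in\partial B_\sigma$. They agree on $T$, so by Lemma 3(b) the component of $w$ meets $\Sigma^-$. It therefore does not meet $\Sigma^+$.

(b) Clamp $B_a$ to $S\cap B_a$ in the upper system and to $S'\cap B_a$ in the lower one. This does not change the cores. Now apply (a). With $B_\sigma$ clamped to $U$, the two cores differ at $w$, whose component lies in $\Sigma^-\cup\Sigma$. Since $U\supset W\cap B_\sigma$, both cores contain $W$ whatever the system is in $\Sigma^+\setminus B_\sigma$. By Lemma 3(b), they still differ at $w$ after any change there.

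(c) Take any configuration that agrees with $\omega$ on $\Sigma\cup\Sigma^+$. Keep the clamp of $B_b$, and clamp $B_\sigma$ to $U$ or to $U'$. The two cores agree on $T$ with $S$ and $S'$ respectively. By Lemma 3(b), the same is true on $\partial B_b$. ∎

### 5.2 A tree-graph inequality

A site is *pivotal* for an event if changing its state changes whether the event occurs.

**Lemma 10.** *Let $P$ be a product measure with densities at most $\rho_1$ and with property $W(D,\delta)$. For every site $b$, every half-plane $H$ and every $z_0\in\partial H$,*
$$\sum_{a,y}P(y\text{ is pivotal for }a\rightsquigarrow b)\le CX^3, \tag{5}$$
$$\sum_yP\big(y\text{ is pivotal for }\mathcal W(H,z_0)\big)\le CX. \tag{6}$$

*Proof.* We begin with (5). If $y$ is pivotal, then $d(a,b)>2r+\lambda$ and $y\notin B_a\cup B_b$. For one state of $y$, there are a clamp of $B_b$ and two nested clamps of $B_a$ whose cores differ at some $w\in\partial B_b$. For the other state of $y$, the corresponding cores agree at $w$. We thus have two ordered pairs of systems whose cores differ at $w$. The first pair differs only in the clamp of $B_a$, and the second only in the state of $y$.

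Let $z$ be the point of the geodesic segment $[a,b]$ nearest to $y$. The *arms* from $z$ to $a$, $b$ and $y$ make pairwise angles of at least $\pi/2$, whenever they are nondegenerate. Let $H_e(t)$ denote the half-planes associated with the arm to $e\in\{a,b,y\}$, with origin $z$. Put $R=2r+D+3\lambda$. On the arm to $e$, consider the slabs
$$H_e(R+j)\setminus H_e(R+j+1),\qquad 0\le j<n_e:=\max\{0,\lfloor d(z,e)-2R\rfloor\}.$$
Let $j_e$ be the index of the first gate among them, and let $\sigma_e$ be its site. If there is no gate, set $j_e=n_e$ and $\sigma_e=e$. In either case $d(z,\sigma_e)\le j_e+C$.

The other two endpoints have coordinate at most $0$ along this arm. By the choice of $R$, each slab separates $B_e\cup\partial B_e$ from the corresponding sets of the other endpoints. Its site is also more than $2r+\lambda$ away from all three endpoints. Lemma 9 therefore shows that the events
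$$a\rightsquigarrow\sigma_a,\qquad y\rightsquigarrow\sigma_y,\qquad \sigma_b\rightsquigarrow b$$
are forced by the respective half-planes $H_e(R+j_e)$. We use part (b) with the first pair of systems for $a$, part (b) with the second pair for $y$, and part (c) with the first pair for $b$. On an arm without a gate, the event is sure.

By (T), these three half-planes and all the slabs preceding them are pairwise disjoint. Independence and Lemma 8 give
$$P(y\text{ is pivotal})\le\sum_{j_a,j_b,j_y}\eta^{j_a+j_b+j_y}\,\tau(\sigma_b,b)\,\tau(a,\sigma_a)\,\tau(y,\sigma_y).$$
Given the three indices and $\sigma_b$, there are at most $Ce^{j_a+j_b}$ possible sites $\sigma_a$ and at most $Ce^{j_y+j_b}$ possible sites $\sigma_y$. We sum first over $a$ and $y$, then over $\sigma_a$ and $\sigma_y$, and then over $\sigma_b$. This bounds the left side of (5) by
$$CX^3\sum_{j_a,j_b,j_y\ge0}e^{-3(j_a+j_b+j_y)}\,e^{j_a+2j_b+j_y}\le CX^3.$$

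We turn to (6). If $y$ is pivotal, then $y\in H$, and changing its state changes $K(\omega\cap H)$ at a site of $B(z_0,D)$. Let $z$ be the projection of $y$ on $\partial H$, and put $n=\lfloor d(z_0,z)\rfloor$. Define $j_y$ and $\sigma_y$ on the arm from $z$ to $y$ as above. By Lemma 9(b), the event $y\rightsquigarrow\sigma_y$ is forced by $H_y(R+j_y)$.

Apply (S) to the segment $[z_0,z]$ of $\partial H$, keeping a distance $R$ from its ends. None of these slabs can be sealed, since $y$ affects the core on their other side. By (T), the slabs and their balls are disjoint from $H_y(R)$. Hence
$$P(y\text{ is pivotal})\le Ce^{-cn}\sum_{j_y}\eta^{j_y}\,\tau(y,\sigma_y).$$
Given $n$ and $j_y$, there are at most $Ce^{j_y}$ possible sites $\sigma_y$. Summing over $y$ proves (6). ∎

Write $X(\rho)$ for the value of $X$ under $P_\rho$.

**Proposition 11.** *If $\rho_c\le\rho\le\rho_1$ and $X(\rho)<\infty$, then $\rho-\rho_c\ge c/X(\rho)^2$.*

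*Proof.* Fix a finite $\Lambda\subset V$. For $0\le s\le\rho_c/2$, let $P^s$ have density $\rho-s$ on $\Lambda$ and $\rho$ elsewhere. Let $X_s$ be the corresponding value of $X$, and put $\delta_s=\inf_{H,z}P^s(\mathcal W(H,z))$. Thus $X_0=X(\rho)$ and $\delta_0\ge2\delta$.

For any event $\mathcal A$, we have $|P^s(\mathcal A)-P^t(\mathcal A)|\le C_\Lambda|s-t|\,P^0(\mathcal A)$. Hence $X_s$ and $\delta_s$ are finite and continuous in $s$. Also, $P^s(\mathcal A)$ is a polynomial in $s$, and Russo's formula gives
$$\Big|\frac{d}{ds}P^s(\mathcal A)\Big|\le\sum_{y\in\Lambda}P^s(y\text{ is pivotal for }\mathcal A).$$
As long as $X_s\le2X_0$ and $\delta_s\ge\delta$, Lemma 10 yields
$$X_s\le X_0+CX_0^3s,\qquad \delta_s\ge2\delta-CX_0s.$$
Since $X_0\ge1$, continuity shows that both conditions persist up to $s=c/X_0^2$, with $c$ independent of $\Lambda$.

Now let $\Lambda$ increase to $V$ in the standard monotone coupling. The configurations decrease to one with law $P_{\rho-s}$. A decreasing intersection of stable sets is stable, so $P_{\rho-s}(\mathcal W(H,z))\ge\delta$. Therefore $\theta(\rho-s)>0$, and $\rho-s\ge\rho_c$. ∎

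### 5.3 From boundary conditions to avalanches

The definition of $X$ involves pinned sites, which do not exist in the original model. We use Theorem 2 to replace them by blocked clusters.

**Proposition 12.** *For $\rho_c\le\rho\le\rho_1$, we have $X(\rho)\le C\chi(\rho)$.*

*Proof.* By Theorem 2 at $\rho_c$ and monotonicity, there is a $D'$ such that $P_\rho(v\in K(\omega\cap H))\ge\theta(\rho_c)/2$ whenever $v\in H$ and $d(v,\partial H)\ge D'$. Put $R'=D'+2r+3\lambda$.

Fix $a$ and $b$ with $n:=\lfloor d(a,b)/2-2R'\rfloor\ge1$. For a given $b$, the remaining sites $a$ contribute at most a constant to $X$. On the geodesic from $a$ to $b$, let $H_a$ be the half-plane of points with coordinate at most $D'+r$. Consider the $n$ consecutive slabs that start at coordinate $R'$. Define $H_b$ and another $n$ slabs symmetrically from $b$.

With probability at least $1-2\eta^n$, both families contain a gate. Let the first gates have indices $i$ and $j$, sites $\sigma$ and $\sigma'$, and separating sets $T$ and $T'$. Let $\mathcal M$ be the region formed by these two slabs and everything between them. The half-planes $H_a$ and $H_b$ are disjoint from $\mathcal M\cup B_\sigma\cup B_{\sigma'}$.

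Suppose that $a\rightsquigarrow b$, and apply Lemma 9(a) to the gate at $\sigma'$. It gives cores $S\supset S''$ and a site $w\in\partial B_{\sigma'}\cap(S\setminus S'')$. The component of $w$ in $V\setminus(T\cup T')$ lies in $\mathcal M$. Indeed, Lemma 9(a) prevents it from leaving on the side of $b$, and the first gate prevents it from leaving on the side of $a$.

Put $U_1=S''\cap B_\sigma$ and $U_2=S\cap B_{\sigma'}$. The following three events then occur.

- $\mathcal I$: the site $w$ is in the core when $B_a\cup B_b$ is pinned and $B_{\sigma'}\setminus U_2$ is emptied. This holds because $S$ is admissible for that system. The event is increasing.
- $\mathcal D$: the site $w$ is not in the core when $B_\sigma$ and $B_{\sigma'}$ are clamped to $U_1$ and $U_2$, and all other sites outside $\mathcal M$ are pinned. This holds by Lemma 3(b), since that core agrees with $S''$ on $T\cup T'$. The event is determined by $\omega\cap\mathcal M$.
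- $\mathcal F$: the $i+j$ preceding slabs are not gates. This event is decreasing, is determined outside $\mathcal M$, and has probability at most $\eta^{i+j}$.

Now regard $i,j,U_1,U_2,w$ as fixed. For given $i$ and $j$, there are boundedly many choices of $(U_1,U_2,w)$. Introduce the event
$$\mathcal Y=\{B_a\subset K(\omega\cap H_a),\ B_b\subset K(\omega\cap H_b)\}.$$
It is increasing, is determined outside $\mathcal M$, and has probability at least $c$ by Harris' inequality. Conditioning on $\omega\cap\mathcal M$ and applying Harris' inequality twice, we get
$$P_\rho(\mathcal D\cap\mathcal I\cap\mathcal F)\le\eta^{i+j}P_\rho(\mathcal D\cap\mathcal I)\le C\eta^{i+j}P_\rho(\mathcal D\cap\mathcal I\cap\mathcal Y).$$

On $\mathcal I\cap\mathcal Y$, take the union of the core in $\mathcal I$ with the two half-plane cores in $\mathcal Y$. This union is a stable subset of $\omega$, because every pinned site belongs to a half-plane core. It contains $w$ and avoids $B_{\sigma'}\setminus U_2$. So $w$ remains blocked after $B_{\sigma'}\setminus U_2$ is emptied.

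On $\mathcal D$, the site $w$ is no longer blocked once $B_\sigma\setminus U_1$ is emptied as well. Emptying these last sites one at a time, we reach a configuration in which $w\in A_x$ for some $x\in B_\sigma$. By finite energy,
$$\tau(a,b)\le2\eta^n+C\sum_{i,j<n}\eta^{i+j}\sum_{x\in B_\sigma}\ \sum_{w\in\partial B_{\sigma'}}P_\rho(w\in A_x).$$

Finally we sum over $a$. The first term is summable, since $\eta^n\le Ce^{-3d(a,b)/2}$. In the second term, there are at most $Ce^j$ choices of $\sigma'$ given $j$, and at most $Ce^i$ choices of $a$ given $i$ and $\sigma$. By (1), the remaining sum over $\sigma$, $x$ and $w$ is at most $C\chi$. Thus $X\le C+C\chi$. The proposition follows because $\chi\ge\theta(\rho_c)>0$. ∎

### 5.4 Singularity of the order parameter and diverging lengthscale

*Proof of Theorem 1.* Proposition 6 and (3) give $0<\rho_c<1$, and they give $\theta(\rho_c)>0$ outside the two excluded families. Propositions 11 and 12 then give $\chi(\rho_c)=\infty$ and $\chi(\rho)\ge c(\rho-\rho_c)^{-1/2}$.

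Raise the density only on a finite set $\Lambda$, apply Russo's formula, and let $\Lambda$ increase to $V$. This shows that, wherever the derivative exists,
$$\theta'(\rho)\ge\sum_xP_\rho\big(x\text{ is pivotal for }\{o\in K\}\big)=\chi(\rho)/\rho,$$
where the equality is (1). Since $\theta$ is nondecreasing,
$$\theta(\rho)-\theta(\rho_c)\ge\int_{\rho_c}^\rho\theta'(t)\,dt\ge c\,(\rho-\rho_c)^{1/2}.$$

Finally, $|A_o\cap B(o,t)|\le Ce^t$. If $\chi<\infty$, it follows that
$$\xi\ge\int_0^\infty\big(1-Ce^t/\chi\big)_+\,dt\ge\log(\chi/C)-1.$$
The bound on $\chi$ now gives the bound on $\xi$. ∎

## 6 Conclusion

We have proved that the blocked phase on hyperbolic lattices is marginally stable at the density where it disappears. The order parameter jumps and leaves the jump with infinite slope, while the mean size and radius of avalanches diverge. This confirms the mixed character predicted in [1], and it answers affirmatively the question asked there about a diverging length at high density. For the Fredrickson–Andersen model, the same bounds describe the density of frozen up spins and its response to one additional facilitating spin.

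Three points remain open.

First, our bounds are one-sided. We expect the exponents of $\theta$ and $\chi$ to be exactly $1/2$ and $-1/2$, but we have not excluded a stronger singularity. On the Bethe lattice, that is excluded by computing a second derivative of the recursion.

Second, the logarithmic bound on $\xi$ is probably far from the truth. We also do not prove the finite-size scaling below $\rho_c$ proposed in [1].

Third, for $(p,m)=(4,3)$ and $(3,4)$, a ladder or a strip of triangles is stable, and the entropy argument does not give the jump. In these two families we have shown only that a jump, if it occurs, is accompanied by the singularities of Theorem 1.

## Appendix: Geometry of stable sets

*Proof of Lemma 4.* This is a quantitative version of the horocircle argument in the appendix of [1]. The edge length $\ell$ satisfies $\cosh(\ell/2)=\cos(\pi/p)/\sin(\pi/q)$. Put $k=2$ if $p\ge4$ and $k=3$ if $p=3$, and let $\varphi=k\pi/q$. Under (2), we have $k<m$ and $\varphi\le\pi/2$. We claim that
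$$\sin\varphi>\frac{1}{\cosh(\ell/2)}.$$
For $k=2$ this reads $2\cos(\pi/p)\cos(\pi/q)>1$, which holds because $p,q\ge4$ and they are not both $4$. For $k=3$ it reads $4\sin^2(\pi/q)<1$, which holds because $q\ge7$. Hence $\cos\varphi<\tanh(\ell/2)$, and so
$$e^\kappa:=\cosh\ell-\sinh\ell\cos\varphi>1.$$

At most $k$ edges at $v$ make an angle smaller than $\varphi$ with the direction of $z$. So $v$ has a neighbor $v'\in S$ for which this angle is at least $\varphi$. The hyperbolic law of cosines gives $\cosh d(z,v')\ge e^\kappa\cosh d(z,v)$, and hence $d(z,v')\ge d(z,v)+\kappa$.

Iterating produces a simple path in $S$ that moves away from $z$ at linear speed. An edge at distance $t$ from $z$ is seen under an angle of at most $Ce^{-t}$. Summing these angles proves the lemma. ∎

*Proof of Lemma 5.* For $J\subset V$, let $[J]=V\setminus K(V\setminus J)$ be the set of sites eventually emptied when only $J$ is empty at the start. For finite $J$ we use the perimeter argument of [5]. Each newly emptied site has at least $f$ neighbors that are already empty. After $n$ such steps, $fn\le\alpha(|J|+n)/2$. By (3), this gives $|[J]|\le C|J|$.

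Let $g\in\Gamma$ be a translation along $\partial H$, and let $J$ be the set of sites within distance $\lambda$ of $\partial H$. It is a finite union of orbits of $\langle g\rangle$. Choose a set $J_0$ of representatives, and put $J_n=\bigcup_{|i|\le n}g^iJ_0$.

Suppose that $[J]$ contains $k$ sites from distinct orbits. Each is emptied after finitely many steps, so they all lie in $[J_{n_0}]$ for some $n_0$. For $n\ge n_0$ we obtain
$$k\big(2(n-n_0)+1\big)\le|[J_n]|\le C|J_0|(2n+1).$$
Thus $k\le C|J_0|$. The set $[J]$ therefore consists of finitely many orbits, and it stays within bounded distance of $\partial H$.

Take $Z=[J]\cup(V\cap H)$. A site outside $Z$ has at least $m$ neighbors outside $[J]$. None of them lies in $H$, since the site is more than $\lambda$ away from $H$. So $V\setminus Z$ is stable. ∎
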